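\documentclass[11pt,a4paper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\title{Multiplicative graphs that are not strongly multiplicative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph $K$ is multiplicative when $G\times H\to K$ forces $G\to K$ or $H\to K$.
Tardif and Wrochna observed that the proofs of multiplicativity found since the theorem of
El-Zahar and Sauer all establish a stronger property, and they called for a case lying
beyond these methods. We show that the two properties differ.

We prove that every toroidal grid whose squares are all faces is multiplicative.
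More generally, the multiplicativity of the circular cliques $K_{n/q}$ with $n/q<4$ extends
from the circle to the two-dimensional torus, and fails in dimension three.
In every dimension we characterize both properties by conditions on a lattice.
Infinitely many toroidal grids turn out not to be strongly multiplicative, among them the
Ramsey graph on $13$ vertices.

A second, unrelated argument gives a multiplicative graph whose fundamental group is free
and which fails even the consequence of strong multiplicativity that concerns constant maps.
\end{abstract}

\tableofcontents

\section{Introduction}

Hedetniemi conjectured in 1966 that $\chi(G\times H)=\min\{\chi(G),\chi(H)\}$.
In the language of homomorphisms, this says that complete graphs are multiplicative.
El-Zahar and Sauer~\cite{ES85} proved that $K_3$ is. Their theorem was extended to odd cycles
by H\"aggkvist, Hell, Miller and Neumann-Lara~\cite{HHMN88}, to the circular cliques $K_{n/q}$
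with $n/q<4$ by Tardif~\cite{Tar05}, and to square-free graphs by Wrochna~\cite{Wro17}.
Tardif and Wrochna~\cite{TW19} added the graphs in which no two squares share an edge,
and the third powers of graphs of girth more than $12$.

For complete graphs the question is now closed. Shitov~\cite{Shi19} refuted the conjecture,
and a series of papers ending with~\cite{Tar23} showed that $K_n$ is not multiplicative for
any $n\ge4$; see the survey~\cite{Zhu25}. By recent work of Raanes~\cite{Raa26}, with a correction
reported in~\cite{Zei26}, the chromatic number of the product can even stay bounded while
those of both factors grow. What remains is to understand which graphs are multiplicative,
and for what reasons~\cite[Question~3]{DMSS26}.

So far there has been essentially one reason. As pointed out in~\cite{TW19}, the proofs
above need only a small part of the product, obtained by fixing an odd cycle in each factor.
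Graphs for which this part suffices are called strongly multiplicative. The stated aim
of~\cite{TW19} was to locate a case that is out of reach of such proofs but can still be settled.
To our knowledge, no graph has been shown to be multiplicative without being
strongly multiplicative. We give two families of such graphs, each with its own argument.

\subsection{The two notions and their separation}

Graphs are finite and simple, except for covering trees and their products.
We write $G\to K$ if there is a homomorphism from $G$ to $K$. In the product $G\times H$,
the vertices $(g,h)$ and $(g',h')$ are adjacent when $gg'\in E(G)$ and $hh'\in E(H)$.
A \emph{square} is a cycle of length four. We compare three properties of a graph $K$.
\begin{quote}
$K$ is \emph{multiplicative} if $G\times H\to K$ implies $G\to K$ or $H\to K$.

$K$ is \emph{strongly multiplicative} if, for connected graphs $G,H$ containing odd cycles
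$C,C'$, already $(G\times C')\cup(C\times H)\to K$ implies $G\to K$ or $H\to K$.

$K$ has the \emph{constant property} if $H\to K$ whenever $H$ is connected, $G$ is non-bipartite,
and there are a homomorphism $\phi\colon G\times H\to K$ and a vertex $h$ with $\phi(-,h)$ constant.
\end{quote}
The second property implies the other two~\cite{TW19}. To prove that a graph with an edge
is multiplicative, it is enough to consider connected non-bipartite $G$ and $H$, since
a graph that does not map to $K$ has such a component that does not map to $K$.

Our first result takes the theorem on odd cycles one dimension up.
A \emph{toroidal grid} is the Cayley graph of a finite abelian group with respect to a
generating set $\{\pm a,\pm b\}$. The hypothesis below says that every closed walk of length
four in it lifts to a closed walk in the plane grid.

\begin{theorem}\label{thm:grid}
If $ma+nb\ne0$ for all integers $m,n$ with $|m|+|n|=4$, then the toroidal grid generated by
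$a$ and $b$ is multiplicative.
\end{theorem}

This covers, for instance, the circulants $C_n(1,2)$ for all $n\ge9$. The next theorem shows that
no proof of the earlier kind can give Theorem~\ref{thm:grid}.

\begin{theorem}\label{thm:gauss}
Let $k>l\ge1$ be integers with $k\ge3$ and $k+l$ odd. The Cayley graph of $\ZZ[i]/(k+li)$ with
generators $\pm1,\pm i$ is multiplicative, but not strongly multiplicative.
\end{theorem}

The smallest case, $3+2i$, is the circulant $C_{13}(1,5)$. This is the triangle-free graph with
independence number four that gives the lower bound for the Ramsey number $R(3,5)=14$~\cite{GG55}.

These grids do have the constant property, and their fundamental group is $\ZZ^2$. One could
therefore still expect the notions to agree when the fundamental group is free, which is the setting
of~\cite{TW19}, or expect multiplicativity to imply the constant property. Both expectations fail.

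\begin{theorem}\label{thm:free}
There is a multiplicative graph on $80$ vertices, with a free fundamental group, that does not have
the constant property. In particular, it is not strongly multiplicative.
\end{theorem}

\subsection{Toric cliques}

We treat circular cliques and toroidal grids together. Let $\|\cdot\|$ be the maximum norm on $\RR^d$
and let $B=[-1,1]^d$. For $t\in\RR_{\ge0}^d$ put $B_t=\prod_j[-t_j,t_j]$, and write $\one=(1,\dots,1)$.

Let $\Gamma\subseteq\ZZ^d$ be a subgroup of finite index, let $o\in\frac12\Gamma\setminus\Gamma$, and let
$w>0$ be such that the cube $o+wB$ has integer corners. The \emph{toric clique} $K(\Gamma,o,w)$ of
dimension $d$ has vertex set $\ZZ^d/\Gamma$, with $u$ adjacent to $v$ when
\[
v-u\in o+wB+\Gamma .
\]
We call it \emph{thin} if $\Gamma\cap4wB=\{0\}$. A thin toric clique has no loops.
In dimension one, $K(n\ZZ,\frac n2,\frac n2-q)$ is the circular clique $K_{n/q}$, and it is thin
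exactly when $n/q<4$. The non-bipartite graphs of Theorem~\ref{thm:grid} are thin toric cliques
with $d=2$ and $w=\frac12$. We prove:

\begin{theorem}\label{thm:toric}
Every thin toric clique of dimension at most two is multiplicative. In every dimension $d\ge3$
there is one that is not.
\end{theorem}

The idea is the following. A homomorphism to a toric clique winds closed walks around a torus,
subject to a speed limit in each coordinate. A walk in $G\times H$ can follow a fast cycle of $G$
and a fast cycle of $H$ at the same time, so the two factors must \emph{share} the speed limit.
In the plane, we show that one of the factors is then slow enough to be wound around the torus in a new way.
In $(G\times C')\cup(C\times H)$ there is almost nothing to share, because $C$ and $C'$ may be long and slow.

\subsection{Organization}

Section~\ref{sec:drifts} translates homomorphisms into vector-valued functions on arcs and proves
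that the speed limit is shared. Section~\ref{sec:criteria} characterizes the multiplicative and the strongly
multiplicative thin toric cliques in all dimensions. In Section~\ref{sec:plane} we settle
the planar case and deduce Theorems~\ref{thm:grid}, \ref{thm:gauss} and~\ref{thm:toric}.
Theorem~\ref{thm:free} is proved in Section~\ref{sec:free}, and Section~\ref{sec:open} lists
what is left open.

\section{Walks and drifts}\label{sec:drifts}

\subsection{The fundamental group of a product}

For a connected graph $G$, let $\pi(G)$ be the group of closed walks at a fixed root, taken up to
insertion and deletion of closed subwalks of length two or four. This group was introduced by
Matsushita~\cite{Mat17} and is called the $\diamondsuit$-fundamental group in~\cite{TW19}.
Each element is \emph{even} or \emph{odd}, according to the length $|P|$ of any walk $P$ representing it.
If $G$ is square-free, then $\pi(G)$ is the usual free group of reduced closed walks.

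\begin{lemma}[{\cite{Wro17}, see also \cite[Lemma~9]{TW19}}]\label{lem:product}
For connected non-bipartite $G$ and $H$, the two projections identify $\pi(G\times H)$ with the group of pairs
$(P,Q)\in\pi(G)\times\pi(H)$ in which $P$ and $Q$ have the same parity.
\end{lemma}

The cited lemma states that the projections give an injective group homomorphism. Every pair of equal parity
is in the image, since the shorter of two walks can be padded by going back and forth along an edge.

A group homomorphism $\alpha\colon\pi(G)\to\RR^d$ can be evaluated on a closed walk $P$ with any root.
We put $\alpha(P)=\alpha(UPU^{-1})$ for a walk $U$ from the root of $G$ to that of $P$. The choice of $U$ does not
matter, because $\RR^d$ is abelian.

\subsection{Drifts}

Until the end of Section~\ref{sec:criteria}, fix a thin toric clique $K=K(\Gamma,o,w)$ of dimension $d$.

A \emph{drift} on a graph $G$ is a function $a$ from its arcs to $\RR^d$ with $a(g',g)=-a(g,g')$.
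For a walk $W$, let $a(W)$ be the sum of $a$ over the arcs of $W$. Given $p\in\frac12\Gamma$, we say that $a$ has
\emph{class} $p$ if
\[
a(W)\in|W|\,p+\Gamma\qquad\text{for every closed walk }W .
\]
Only $p$ modulo $\Gamma$ matters here. Thinness gives the following fact, which we use several times.
\begin{equation}\label{eq:squares}
\text{A drift of class $o$ with values in $wB$ vanishes on all closed walks of length four.}
\end{equation}

The next two lemmas are vector-valued versions of the description of colourings by tensions, due to
Minty~\cite{Min62} and, for circular colourings, to Goddyn, Tarsi and Zhang~\cite{GTZ98}.

\begin{lemma}\label{lem:drift}
A graph $G$ maps to $K$ if and only if it has a drift of class $o$ with values in $wB$.
\end{lemma}
\begin{proof}
Given $\phi\colon G\to K$, let $a(g,g')$ be the vector $z\in wB$ with $\phi(g')-\phi(g)\in o+z+\Gamma$.
It is unique because $K$ is thin. As $2o\in\Gamma$, this is a drift, and summing along a closed walk
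shows that it has class $o$. We call it \emph{the drift of $\phi$}.

Conversely, let $a$ be such a drift. We may assume that $G$ is connected. For a walk $U$ from the root to $g$,
put $\psi(g)=a(U)+|U|\,o\in\RR^d/\Gamma$. Since $a$ has class $o$, this does not depend on $U$.
For every arc $(g,g')$ we have $\psi(g')-\psi(g)\in o+wB+\Gamma$. Now round all coordinates down. This is
well defined modulo $\Gamma\subseteq\ZZ^d$. If the difference of two reals lies in an interval with integer
ends, so does the difference of their integer parts. Hence $\lfloor\psi\rfloor$ is a homomorphism to $K$.
\end{proof}

\begin{lemma}\label{lem:potential}
Let $G$ be connected, let $\alpha\colon\pi(G)\to\RR^d$ be a group homomorphism, and let $u\in\RR_{\ge0}^d$.
Suppose that $|\alpha_j(P)|\le u_j|P|$ for all closed walks $P$ and all coordinates $j$. Then $G$ has a drift
with values in $B_u$ that agrees with $\alpha$ on closed walks.
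\end{lemma}
\begin{proof}
The coordinates can be treated separately, so let $d=1$. Take a drift $a_0$ that agrees with $\alpha$ on closed
walks: it is zero on a spanning tree, and on any other arc it is the value of $\alpha$ on the corresponding
fundamental cycle. Give each arc $e$ the weight $u-a_0(e)$. No closed walk has negative weight, so there is a
least weight $\delta(g)$ of a walk from the root to $g$. Then
\[
a(g,g'):=a_0(g,g')+\delta(g')-\delta(g)\le u
\]
for every arc. By antisymmetry also $a\ge-u$, and $a$ agrees with $a_0$ on closed walks.
\end{proof}

\subsection{The factors share the speed limit}

For a closed walk $C$ in $G$ and an edge $hh'$ of $H$, let $C\otimes hh'$ be the closed walk in $G\times H$ that goes
twice around $C$ while alternating between $h$ and $h'$. Splitting a winding number into a part from $G$ and a part
from $H$, as in~\eqref{eq:split} below, is the basis of the earlier proofs; see~\cite{Wro17}.
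The additional information we extract is inequality~\eqref{eq:share}.

\begin{lemma}\label{lem:share}
Let $G,H$ be connected and non-bipartite, and let $c$ be a drift on $G\times H$ of class $o$ with values in $wB$.
Then there are $p\in\frac12\Gamma$ and $t\in[0,1]^d$ such that
\begin{itemize}
\item $G$ has a drift of class $p$ with values in $wB_t$, and
\item $H$ has a drift of class $p+o$ with values in $wB_{\one-t}$.
\end{itemize}
One can take $p=\frac12c(C\otimes hh')$, for any odd closed walk $C$ in $G$ and any edge $hh'$ of $H$.
\end{lemma}
\begin{proof}
By~\eqref{eq:squares}, $c$ is a group homomorphism on $\pi(G\times H)$. Using Lemma~\ref{lem:product}, define
$\alpha(P)=\frac12c(P^2,1)$ and $\beta(Q)=\frac12c(1,Q^2)$. Since $(P,Q)^2=(P^2,1)(1,Q^2)$, we have
\begin{equation}\label{eq:split}
c(P,Q)=\alpha(P)+\beta(Q)
\end{equation}
whenever $P$ and $Q$ have the same parity. Fix an odd $D\in\pi(H)$. Then $\beta(D^n)=n\beta(D)$, so
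$\alpha(P)=c(P,D^n)-n\beta(D)$ for every $n$ with the parity of $P$. This shows that $\alpha$ is a group
homomorphism, and by symmetry so is $\beta$.

For even $P$ we have $\alpha(P)=c(P,1)\in\Gamma$. Hence $p=\alpha(C)=\frac12c(C\otimes hh')$ lies in $\frac12\Gamma$,
and $\alpha(P)\in|P|\,p+\Gamma$ for all $P$. By~\eqref{eq:split}, $\beta(Q)\in|Q|(p+o)+\Gamma$ for all $Q$.

Now let $P$ and $Q$ be any closed walks of positive length in $G$ and $H$. The walks $P^{|Q|}$ and $Q^{\pm|P|}$
have the same length, so they are the projections of a closed walk of length $|P||Q|$ in $G\times H$.
By~\eqref{eq:split}, the value of $c$ on this walk is $|Q|\alpha(P)\pm|P|\beta(Q)$, and it lies in $|P||Q|\,wB$.
Choosing the sign separately for each coordinate $j$, we obtain
\begin{equation}\label{eq:share}
\frac{|\alpha_j(P)|}{|P|}+\frac{|\beta_j(Q)|}{|Q|}\le w .
\end{equation}
Define $t_j$ by $wt_j=\sup_P|\alpha_j(P)|/|P|$, and apply Lemma~\ref{lem:potential} to $\alpha$ and to $\beta$.
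\end{proof}

\begin{corollary}\label{cor:constant}
Thin toric cliques have the constant property.
\end{corollary}
\begin{proof}
Let $\phi\colon G\times H\to K$ have $\phi(-,h)$ constant. We may assume that $G$ is an odd cycle $C$ and that
$H$ is non-bipartite. The image of $C\otimes hh'$ returns to the same vertex at every second step, so the drift of
$\phi$ vanishes on it. Thus Lemma~\ref{lem:share} holds with $p=0$, and $H\to K$ by Lemma~\ref{lem:drift}.
\end{proof}

\section{Both notions are conditions on the lattice}\label{sec:criteria}

Let $p\in\frac12\Gamma$ and $t\in[0,1]^d$. Call the pair $(p,t)$ \emph{good} if there is a linear map
$L\colon\RR^d\to\RR^d$, not necessarily invertible, such that
\[
L\Gamma\subseteq\Gamma,\qquad Lp\in o+\Gamma,\qquad LB_t\subseteq B .
\]
This depends on $p$ only modulo $\Gamma$. The identity map shows that $(o,t)$ is always good.
If $a$ is a drift of class $p$ with values in $wB_t$, then $La$ is a drift of class $o$ with values in $wB$.
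So when $(p,t)$ is good, every graph carrying such a drift $a$ maps to $K$. The converse holds as well.

\begin{lemma}\label{lem:test}
Let $p\in\frac12\Gamma\setminus\Gamma$ and let $t\in(0,1)^d$ be rational. There is a connected graph $X(p,t)$ that has
a drift of class $p$ with values in $wB_t$, and that maps to $K$ only if $(p,t)$ is good.
\end{lemma}
\begin{proof}
Choose an even $N>0$ with $Nwt\in\ZZ^d$, and let $Z=\frac1N\ZZ^d\cap wB_t$. The vertex set of $X=X(p,t)$ is
$\frac1N\ZZ^d/\Gamma$, and $u$ is adjacent to $u+p+z$ for each $z\in Z$. By thinness there are no loops, and an arc
determines its vector $z$. These vectors form a drift of class $p$. Two steps can change $u$ by any vector
$\pm e_j/N$, so $X$ is connected.

Suppose that $X\to K$, and let $c$ be the drift of a homomorphism. For $z\in Z$, let $\ell(z)\in wB$ be the average
of $c(u,u+p+z)$ over all vertices $u$. Consider $z_1,\dots,z_n\in Z$ with $z_1+\dots+z_n\in np+\Gamma$.
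These steps define a closed walk $W_u$ from each vertex $u$. If $u$ and $u'$ are adjacent, then corresponding
vertices of $W_u$ and $W_{u'}$ are adjacent, so $c(W_u)-c(W_{u'})$ is a sum of values of $c$ on closed walks of
length four. By~\eqref{eq:squares}, $c(W_u)$ does not depend on $u$. Averaging over $u$ gives
\begin{equation}\label{eq:average}
\ell(z_1)+\dots+\ell(z_n)=c(W_u)\in no+\Gamma .
\end{equation}
For $n=4$ this sum is zero. Hence $\ell(0)=0$, $\ell(-z)=-\ell(z)$, and $\ell(z+z')=\ell(z)+\ell(z')$ whenever
$z,z',z+z'\in Z$. So $\ell$ is the restriction of a linear map $L$. The corners of $wB_t$ lie in $Z$, which gives
$LB_t\subseteq B$. Finally, $0\in Z$, so every element of $\Gamma$ is a sum of an even number of elements of $Z$,
and $p$ is a sum of an odd number of them. By~\eqref{eq:average}, $L\Gamma\subseteq\Gamma$ and $Lp\in o+\Gamma$.
\end{proof}

\begin{theorem}\label{thm:criteria}
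Let $K=K(\Gamma,o,w)$ be a thin toric clique of any dimension $d$.
\begin{enumerate}
\item[(i)] $K$ is multiplicative if and only if, for every $p\in\frac12\Gamma$ and every rational $t\in(0,1)^d$,
one of $(p,t)$ and $(p+o,\one-t)$ is good.
\item[(ii)] $K$ is strongly multiplicative if and only if, for every $p\in\frac12\Gamma$,
one of $(p,\one)$ and $(p+o,\one)$ is good.
\end{enumerate}
\end{theorem}
\begin{proof}
We start with two observations. If either condition fails for $p$, then neither $p$ nor $p+o$ lies in $\Gamma$,
so Lemma~\ref{lem:test} applies to both. Also, drifts $a$ on $G$ and $b$ on $H$, of classes $p$ and $p+o$, add up to a
drift of class $o$ on $G\times H$, whose value on the arc from $(g,h)$ to $(g',h')$ is $a(g,g')+b(h,h')$.

(i) Suppose that the condition fails for $p$ and $t$. The sum of the drifts on $X(p,t)$ and $X(p+o,\one-t)$ has
values in $wB$. So the product of these two graphs maps to $K$, while neither factor does.

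Conversely, assume the condition, and let $G\times H\to K$ with $G,H$ connected and non-bipartite.
Take $p$ and $t$ from Lemma~\ref{lem:share}. For each $\varepsilon>0$ there is a rational $t'\in(0,1)^d$ with
$t\le(1+\varepsilon)t'$ and $\one-t\le(1+\varepsilon)(\one-t')$. Applying the condition to $p$ and $t'$, we see that
$G$ or $H$ has a drift of class $o$ with values in $(1+\varepsilon)wB$. One of the two graphs has such drifts for
arbitrarily small $\varepsilon$. Having class $o$ is a closed condition, so a limit point of these drifts has class
$o$ and values in $wB$. By Lemma~\ref{lem:drift}, this graph maps to $K$.

(ii) Assume the condition, and let $\phi\colon(G\times C')\cup(C\times H)\to K$. Apply Lemma~\ref{lem:share} to the
drift of $\phi$ on $G\times C'$ and on $C\times H$. We can use the same $p$ both times, since it can be read off
from a walk inside $C\times C'$. So $G$ and $H$ have drifts of classes $p$ and $p+o$ with values in $wB$, and one of them
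maps to $K$.

Conversely, suppose that the condition fails for $p$. Only finitely many linear maps satisfy both
$L\Gamma\subseteq\Gamma$ and $LB\subseteq2B$. Hence there is a rational $\varepsilon\in(0,\frac12)$ such that, for
$t=(1-\varepsilon)\one$, neither $(p,t)$ nor $(p+o,t)$ is good. Let $G$ consist of $X(p,t)$ and a new cycle $C$ of odd
length $n$, sharing one vertex. Extend the drift of $X(p,t)$ by giving each forward arc of $C$ the value $p/n$.
The extended drift still has class $p$. Build $H\supseteq C'$ in the same way from $p+o$. For large $n$, the values
on $C$ and $C'$ lie in $\varepsilon wB$. The sum of the two drifts then has values in $wB$ on
$(G\times C')\cup(C\times H)$. This graph therefore maps to $K$, but $G$ and $H$ do not.
\end{proof}

When $d=1$, one of $p$ and $p+o$ is always congruent to $o$. So part~(ii) recovers the strong multiplicativity of
odd cycles and of circular cliques below $4$~\cite{ES85,HHMN88,Tar05,TW19}. When $d=2$, there are three non-zero
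classes, and a new case appears in which neither factor has class $o$.

\section{Toroidal grids are multiplicative}\label{sec:plane}

\subsection{A lemma on plane lattices}

\begin{lemma}\label{lem:plane}
Let $\Gamma$ be a lattice in $\RR^2$, and let $o,p,q$ represent the three non-zero classes of $\frac12\Gamma$ modulo
$\Gamma$. Let $s,r\in[0,1]^2$ with $s+r=\one$. Then $(p,s)$ or $(q,r)$ is good.
\end{lemma}
\begin{proof}
The statement is unchanged if we rescale the lattice, apply a symmetry of the square $B$, or exchange
$(p,s)$ with $(q,r)$.

\emph{Choosing a basis.}
Take $o$ to be of least norm in its class. Then $o$ is a primitive vector of $\frac12\Gamma$, and we may assume that
$o=(1,h)$ with $0\le h\le1$. Choose $x=(x_1,x_2)$ so that $o,x$ is a basis of $\frac12\Gamma$, with $0\le x_1<1$ and
$x_2>hx_1$. Put $y=o-x$ and write $y=(y_1,-y_2)$. Then $x,y$ is also a basis, and we may assume that $x$ is in the
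class of $p$ and $y$ in that of $q$. Let $x^*,y^*$ be the dual basis of linear forms.

If $x_1=0$, then $y^*$ is the first coordinate, and $z\mapsto y^*(z)\,o$ shows that $(q,r)$ is good.
So let $x_1>0$. The vector $x-y=(2x_1-1,\,2x_2-h)$ is in the class of $o$, so its norm is at least $1$.
Its first coordinate lies in $(-1,1)$ and its second exceeds $-1$. Hence $x_2+y_2=2x_2-h\ge1$.
Together with $x_1+y_1=1$ and $x_2-y_2=h$, this gives
\begin{equation}\label{eq:basis}
x_j,y_j\ge0,\qquad x_j+y_j\ge1,\qquad |x_j-y_j|\le1\qquad(j=1,2).
\end{equation}

\emph{Maps of rank one.}
Put $\Delta=x_1y_2+x_2y_1>0$. Then $x^*(z)=(y_2z_1+y_1z_2)/\Delta$ and $y^*(z)=(x_2z_1-x_1z_2)/\Delta$.
The maximum of $x^*$ on $B_s$ and the maximum of $y^*$ on $B_r$ are
\[
\lambda=\frac{s_1y_2+s_2y_1}{\Delta}\qquad\text{and}\qquad\mu=\frac{r_1x_2+r_2x_1}{\Delta}.
\]
If $\lambda\le1$, then $z\mapsto x^*(z)\,o$ shows that $(p,s)$ is good. If $\mu\le1$, then $z\mapsto y^*(z)\,o$ shows
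that $(q,r)$ is good. So assume $\lambda,\mu>1$.

\emph{Choosing a side.}
From now on we use only~\eqref{eq:basis} and $\lambda,\mu>1$. These assumptions have two symmetries.
The first exchanges the indices $1$ and $2$: swap the two coordinates and replace $y$ by $-y$.
The second exchanges $(x_j,s_j,\lambda)$ with $(y_j,r_j,\mu)$: negate the second coordinate and swap the two sides.

Let $\sigma_j=s_j-x_j$ and $\rho_j=r_j-y_j$. By~\eqref{eq:basis}, $\sigma_j+\rho_j\le0$. Moreover,
\begin{equation}\label{eq:excess}
(\lambda-1)\Delta=\sigma_1y_2+\sigma_2y_1>0,\qquad(\mu-1)\Delta=\rho_1x_2+\rho_2x_1>0 .
\end{equation}
By the first symmetry we may assume $\sigma_1y_2>0$. Then $\rho_1\le-\sigma_1<0$, so $\rho_2x_1>0$, and in turn
$\sigma_2\le-\rho_2<0$. Substituting into~\eqref{eq:excess} gives the first two inequalities below, and the third
follows by multiplying them:
\begin{equation}\label{eq:signs}
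\sigma_1y_2>\rho_2y_1,\qquad\rho_2x_1>\sigma_1x_2,\qquad x_1y_2>x_2y_1 .
\end{equation}
Dropping the non-positive terms in~\eqref{eq:excess}, we also get
\[
(\lambda-1)y_2\cdot(\mu-1)x_1\le\sigma_1\rho_2\Bigl(\frac{x_1y_2}{\Delta}\Bigr)^2\le\rho_2\,\sigma_1 .
\]
So $(\lambda-1)y_2\le\rho_2$ or $(\mu-1)x_1\le\sigma_1$. Applying both symmetries together exchanges these two
alternatives, and preserves~\eqref{eq:signs} and the signs of the $\sigma_j$ and $\rho_j$. We may therefore assume that
\begin{equation}\label{eq:side}
(\lambda-1)y_2\le\rho_2 .
\end{equation}

\emph{A shear.}
Let $Lz=z-x^*(z)\,y$. Then $Lx=x-y$ and $Ly=y$, so $L\Gamma\subseteq\Gamma$ and $Lp\in o+\Gamma$.
It remains to check that $L$ maps the corners $(s_1,\pm s_2)$ of $B_s$ into $B$. Their images are
\[
(s_1-\lambda y_1,\ s_2+\lambda y_2)\quad\text{and}\quad(s_1-\lambda'y_1,\ -s_2+\lambda'y_2),
\qquad\text{where }\lambda'=\frac{s_1y_2-s_2y_1}{\Delta}.
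\]
Since $s_1y_2>x_1y_2>x_2y_1\ge s_2y_1$, we have $0\le\lambda'\le\lambda$. So the first coordinates of both images lie
in $[s_1-\lambda y_1,\,s_1]$ and the second ones lie in $[-s_2,\,s_2+\lambda y_2]$. By~\eqref{eq:side},
\[
s_2+\lambda y_2\le s_2+y_2+\rho_2=s_2+r_2=1 .
\]
By \eqref{eq:basis}, \eqref{eq:side} and \eqref{eq:signs},
\[
\lambda y_1-s_1=(y_1-x_1)+(\lambda-1)y_1-\sigma_1\le1+\frac{\rho_2y_1}{y_2}-\sigma_1\le1 .
\]
Thus $LB_s\subseteq B$, and $(p,s)$ is good.
\end{proof}

\subsection{Consequences for grids}

\begin{lemma}\label{lem:grid}
A non-bipartite toroidal grid satisfying the hypothesis of Theorem~\ref{thm:grid} is a thin toric clique with $d=2$ and
$w=\frac12$.
\end{lemma}
\begin{proof}
Write the group as $\ZZ^2/\Lambda$, with generators $\pm e_1,\pm e_2$. Call $(m,n)$ even or odd according to the
parity of $m+n$. As the grid is not bipartite, $\Lambda$ contains an odd vector $\omega$. So the group is also the
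group of even vectors modulo the even part $\Lambda^+$ of $\Lambda$, and the generators become $\omega\pm e_j$.

Let $J(m,n)=\frac12(m-n,\,m+n)$, which is multiplication by $\frac{1+i}2$ in the complex plane. It maps the even
vectors onto $\ZZ^2$ and the vectors $\pm e_j$ onto the corners of $\frac12B$. Hence it identifies the grid with
$K(J\Lambda^+,J\omega,\frac12)$. Since $\|J(m,n)\|=\frac12(|m|+|n|)$, thinness means that $\Lambda$ has no vector with
$|m|+|n|\in\{2,4\}$. The value $4$ is excluded by hypothesis, and the value $2$ is excluded by doubling the vector.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:toric} and~\ref{thm:grid}]
Let $d\le2$. The condition of Theorem~\ref{thm:criteria}(i) is trivial when $p$ or $p+o$ is congruent to $o$,
and otherwise it is Lemma~\ref{lem:plane}. This proves the first part of Theorem~\ref{thm:toric}.
Theorem~\ref{thm:grid} follows by Lemma~\ref{lem:grid}, since bipartite graphs are multiplicative.

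A product of thin toric cliques with the same $w$ is again one, and the dimensions add. So for $d\ge3$,
the graph $C_{13}(1,5)\times K_3^{\,d-2}$ is a thin toric clique of dimension $d$, where the power is a $(d-2)$-fold
product. It is triangle-free and $3$-colourable. Its first factor is not $3$-colourable, having $13$ vertices and
independence number four~\cite{GG55}, and its second factor contains a triangle. So neither factor maps to it,
and it is not multiplicative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
Let $\zeta=k+li$, so that $|\zeta|^2\ge13$. In the notation of Lemma~\ref{lem:grid} we have $\Lambda=\zeta\ZZ[i]$,
$\omega=\zeta$ and $\Lambda^+=(1+i)\zeta\ZZ[i]$. The non-zero vectors of $\Lambda^+$ have Euclidean length at least
$\sqrt{26}>4$, so the graph is multiplicative by Theorem~\ref{thm:grid}. It is the toric clique with
$\Gamma=\zeta\ZZ[i]$, $o=\frac{1+i}2\zeta$ and $w=\frac12$.

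Take $p=\zeta/2$. Then $p+o$ is congruent to $i\zeta/2$, and both $\zeta/2$ and $i\zeta/2$ have norm $k/2$.
The vectors of $o+\Gamma$ are $\frac12(m+ni)\zeta$ with $m,n$ odd. If $|m|=|n|=1$, the norm of such a vector is
$(k+l)/2$. Otherwise its Euclidean length is at least $\frac{\sqrt{10}}2|\zeta|$, so its norm is at least
$\frac{\sqrt5}2|\zeta|$. In both cases the norm exceeds $k/2$. A linear map with $LB\subseteq B$ cannot increase
norms, so neither $(p,\one)$ nor $(p+o,\one)$ is good. By Theorem~\ref{thm:criteria}(ii), the graph is not strongly
multiplicative.
\end{proof}

For these graphs Lemma~\ref{lem:plane} can be checked at a glance. Multiplication by $1+i$ preserves $\Gamma$ and
sends both $\zeta/2$ and $i\zeta/2$ into $o+\Gamma$. It maps $B_t$ into $B$ exactly when $t_1+t_2\le1$, and this holds
for one of $t$ and $\one-t$.

\section{Multiplicativity without the constant property}\label{sec:free}

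\subsection{The construction}

Let $S$ be a connected, non-bipartite, square-free graph, and let $M$ be any graph. Let $S\langle M\rangle$ be the
disjoint union of $S$ and $S\times M$, with additional \emph{vertical} edges joining each $v\in V(S)$ to all vertices
$(v,m)$. The projection $\rho$ onto $V(S)$ collapses the vertical edges and maps the other edges to edges of $S$.

A closed walk uses an even number of vertical edges. So $\rho$ turns it into a closed walk of $S$ of the same parity,
and turns closed walks of length four into closed walks of length $0$, $2$ or $4$. Hence $\rho$ induces a
parity-preserving homomorphism $\pi(S\langle M\rangle)\to\pi(S)$. This is an isomorphism. Indeed, each edge of
$S\times M$ forms a square with its projection and two vertical edges, so every closed walk rooted in $S$ is
equivalent to its projection. In particular $\pi(S\langle M\rangle)$ is free.

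\begin{theorem}\label{thm:layer}
If $M$ is multiplicative and $M\to S$, then $S\langle M\rangle$ is multiplicative.
\end{theorem}

The proof starts from the medians in a tree used in~\cite{TW19}. There, a median of the wrong parity can always be
moved to a neighbour. Here some medians cannot be moved, for the reason that makes tight walks frozen in
recolouring~\cite{Wro20}. We show that at such a vertex the \emph{whole} of the other factor is sent into $S\times M$,
where the multiplicativity of $M$ can be used.

\begin{proof}
Let $K=S\langle M\rangle$ and let $\phi\colon G\times H\to K$, with $G,H$ connected and non-bipartite. Let
$f\colon\pi(G\times H)\to\pi(S)$ be induced by $\rho\phi$. The subgroups
\[
A_G=\{f(P,1):P\text{ even}\},\qquad A_H=\{f(1,Q):Q\text{ even}\}
\]
of the free group $\pi(S)$ commute with each other. We distinguish cases as in~\cite{Wro17}.

\emph{The cyclic case.}
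Suppose that both subgroups are non-trivial. In a free group, the centralizer of a non-trivial element is the
unique maximal cyclic subgroup containing it. So $A_G$ and $A_H$ lie in one maximal cyclic subgroup $\langle R\rangle$.
The square of each element in the image of $f$ lies in $A_GA_H$, so the whole image lies in $\langle R\rangle$.
Write $f(W)=R^{\nu(W)}$. Since $f$ preserves parity and $G\times H$ is non-bipartite, $R$ is odd and
$\nu(W)\equiv|W|\pmod2$.

Let $\ell$ be the length of the cyclic reduction of $R$. Then $\ell$ is odd, $C_\ell\to S$, and $\ell\,|\nu(W)|\le|W|$
for every closed walk $W$. Apply Lemma~\ref{lem:potential} to $\frac\ell2\nu$, and then Lemma~\ref{lem:drift} to
$C_\ell=K(\ell\ZZ,\frac\ell2,\frac12)$. This gives $G\times H\to C_\ell$. So $G$ or $H$ maps to $C_\ell$, and hence to $K$.

\emph{Lifting to trees.}
By symmetry we may now assume that $A_H$ is trivial. Let $\widetilde G$ and $T$ be the ordinary universal covering
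trees of $G$ and $S$. The graph $\widetilde G\times H$ is connected, and its closed walks at the root project to elements
$(1,Q)$, on which $f$ is trivial. So $\rho\phi$ lifts to a map
\[
\Phi\colon V(\widetilde G)\times V(H)\to V(T)
\]
that is \emph{non-expanding}: it sends adjacent vertices to adjacent or equal vertices. If $\gamma$ is a deck
transformation of $\widetilde G$, then $\Phi(\gamma g,h)$ is another lift, so it equals $\gamma'\Phi(g,h)$ for a unique
deck transformation $\gamma'$ of $T$. Call a map $m\colon V(\widetilde G)\to V(T)$ \emph{equivariant} if
$m(\gamma g)=\gamma'm(g)$ for all $\gamma$ and $g$.

Along an edge of $\widetilde G\times H$, the value of $\Phi$ stays put exactly when $\phi$ uses a vertical edge.
We can therefore choose proper $2$-colourings of $\widetilde G$ and $T$ such that
\begin{equation}\label{eq:layer}
\text{$g$ and $\Phi(g,h)$ have different colours}\iff\phi(\bar g,h)\in V(S\times M),
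\end{equation}
where $\bar g$ is the image of $g$ in $G$. It follows that $\gamma'$ swaps the colours exactly when $\gamma$ does.

\emph{Medians.}
An odd number of vertices of a tree, counted with multiplicity, have a unique \emph{median}: the vertex that lies on
the majority side of every edge~\cite[Lemma~4]{TW19}. Fix an odd cycle $(h_i)_{i\in\ZZ_n}$ in $H$, and let $m(g)$ be the
median of the vertices $\Phi(g,h_i)$. The map $m$ is equivariant. It is also non-expanding. To see this, let $g,g'$ be
adjacent, and suppose that the path from $m(g)$ to $m(g')$ has at least two edges. For a majority of indices $i$,
the vertex $\Phi(g,h_i)$ is on the side of the first edge containing $m(g)$. For a majority, $\Phi(g',h_{i+1})$ is on the side
of the last edge containing $m(g')$. Some $i$ belongs to both majorities, which contradicts that $\Phi$ is non-expanding.

Call $g$ \emph{wrong} if $g$ and $m(g)$ have different colours. Adjacent vertices have the same image under $m$ if
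exactly one of them is wrong, and adjacent images otherwise.

Suppose that $g$ is wrong and that all its wrong neighbours have the same image $z$. If it has none, let $z$ be any
neighbour of $m(g)$. Redefine $m(\gamma g)=\gamma'z$ for all $\gamma$. The deck group acts freely and its orbits are
independent sets, so the new map is well defined, equivariant and non-expanding. The orbit of $g$ is no longer wrong.
There are finitely many orbits, so repeating this step leads to a map $m$ with two properties:
\begin{itemize}
\item at every wrong vertex, $m$ is still the median;
\item every wrong vertex has two wrong neighbours with different images.
\end{itemize}

\emph{Wrong vertices are rigid.}
We claim that if $g_0$ is wrong, then $\Phi(g_0,h)=m(g_0)$ for \emph{every} $h\in V(H)$.
By the second property, $g_0$ lies on a walk $(g_j)_{j\in\ZZ}$ of wrong vertices whose images $z_j=m(g_j)$ form a two-way
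infinite path in $T$. Define $u(j,h)\in\ZZ$ so that $z_{j+u(j,h)}$ is the vertex of this path nearest to $\Phi(g_j,h)$.
By equivariance, the distance from $\Phi(g,h)$ to $m(g)$ takes only finitely many values, so $u$ is bounded.
Since $\Phi$ is non-expanding,
\begin{equation}\label{eq:lag}
u(j+1,h')\le u(j,h)\qquad\text{whenever }hh'\in E(H).
\end{equation}
If equality holds, then $\Phi(g_j,h)$ and $\Phi(g_{j+1},h')$ have different nearest vertices on the path while being
at distance at most one. So both lie on the path.

By~\eqref{eq:lag}, the integers $\max_hu(j,h)$ and $\min_hu(j,h)$ are non-increasing in $j$. As $H$ is connected and
non-bipartite, for some $N$ any two of its vertices are joined by a walk of length exactly $N$. Hence
$\max_hu(j+N,h)\le\min_hu(j,h)$. It follows that $u(j,h)$ equals a constant $u_+$ for all large $j$ and a constant $u_-$
for all very negative $j$, and that $u_+\le u\le u_-$ everywhere.

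For large $j$ we have equality in~\eqref{eq:lag}, so $\Phi(g_j,h)=z_{j+u_+}$ for all $h$. But the median is $z_j$, so
$u_+=0$. In the same way $u_-=0$. Therefore $u=0$ everywhere, equality always holds in~\eqref{eq:lag}, and
$\Phi(g_0,h)=z_0$ for all $h$, as claimed.

\emph{Conclusion.}
The map $m$ descends to a map $\bar m\colon V(G)\to V(S)$. Let $G_1$ be the subgraph of $G$ induced by the images of the
wrong vertices. By the claim and~\eqref{eq:layer}, $\phi$ maps $G_1\times H$ into $S\times M$. Hence $G_1\times H\to M$.
Since $M$ is multiplicative, either $H\to M\to S\to K$, or there is a homomorphism $\psi\colon G_1\to M$. In the latter
case, send $g$ to $(\bar m(g),\psi(g))$ if $g\in V(G_1)$, and to $\bar m(g)$ otherwise. Edges with two, one or no ends in
$G_1$ go to edges of $S\times M$, vertical edges, or edges of $S$, respectively. So $G\to K$.
\end{proof}

\subsection{The example}

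\begin{proof}[Proof of Theorem~\ref{thm:free}]
Let $S$ be the Petersen graph and let $K=S\langle C_7\rangle$. This graph has $80$ vertices and a free fundamental group.
Since $C_7\to C_5\to S$, it is multiplicative by Theorem~\ref{thm:layer}.

Let $H$ be the prism over $S$: two copies $S\times\{0\}$ and $S\times\{1\}$, with each $(v,0)$ joined to $(v,1)$. Then
\[
\phi(c,(v,0))=v,\qquad\phi(c,(v,1))=(v,c)
\]
defines a homomorphism $C_7\times H\to K$, and $\phi(-,(v,0))$ is constant. It remains to show that $H\not\to K$.

A closed walk of length five in $K$ has no vertical edge, since otherwise its projection would be an odd closed walk
of length at most three in $S$. Nor can it lie in $S\times C_7$. So it lies in $S$. Every vertex of $H$ is on a $5$-cycle,
so a homomorphism $H\to K$ would have its image in $S$.

That $H\not\to S$ is known (compare~\cite{LLT98}), and the argument is short. Any two vertices of $S$ lie on a common
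$5$-cycle, so every endomorphism of $S$ is an automorphism. A homomorphism $H\to S$ would thus give an automorphism
$\theta$ with $\theta(v)$ adjacent to $v$ for all $v$. For each edge $uv$, the closed walk $u,v,\theta(v),\theta(u)$ is not a
square, so $\theta(v)=u$ or $\theta(u)=v$. This accounts for at most $10$ edges, whereas $S$ has $15$.
\end{proof}

\section{What remains open}\label{sec:open}

We have not classified all multiplicative graphs, and our results indicate what a classification would have to take
into account. By Theorem~\ref{thm:criteria}, it depends on metric data of the abelian subgroups of $\pi(K)$.
By Theorem~\ref{thm:free}, it cannot require the constant property, even when $\pi(K)$ is free.

Three concrete cases are not settled here. The first consists of the graphs $K_A$ and $K_B$ that are presented as
obstacles in~\cite{TW19}. The second consists of the grids on the Klein bottle, where the rounding in
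Lemma~\ref{lem:drift} does not commute with reflections. The third is the class of all Cayley graphs of abelian groups,
whose fundamental groups and circular colourings are studied in~\cite{EM26}. Our method needs the generating set to be
a box, since Lemma~\ref{lem:potential} treats one coordinate at a time.

\end{document}
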